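\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{Ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\loc}{\operatorname{loc}}

\begin{document}

\title[Interior regularity by the maximum principle]{Interior regularity for strong solutions to Yamabe-type equations by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, by the maximum principle, of Duncan's interior $C^{1,1}$ estimate for strong solutions to fully nonlinear Yamabe-type equations on Euclidean domains. The proof applies to every Lipschitz solution in $W^{2,n}$, and does not need the structural condition under which the estimate was previously known.
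\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the regularity of positive solutions, on a domain $\Omega\subset\R^n$ with $n\geq 2$, to
\begin{equation}\label{eq}
f(\lambda(A_u))=\psi(x,u),\quad \lambda(A_u)\in\Gamma\quad\text{a.e.~in }\Omega,
\qquad\text{where } A_u=\nabla^2u-\frac{|\nabla u|^2}{2u}I.
\end{equation}
Here $\lambda(A)$ is the vector of eigenvalues of a symmetric matrix $A$, and $\psi$ is positive. Write $\sigma_k$ for the $k$th elementary symmetric polynomial and $\Gamma_k^+=\{\sigma_1>0,\dots,\sigma_k>0\}$. The hypotheses on $(f,\Gamma)$ are of the type introduced by Caffarelli, Nirenberg \& Spruck \cite{CNS}:
\begin{align}
&\Gamma\text{ is an open convex symmetric cone with vertex }0,\text{ and }\Gamma_n^+\subseteq\Gamma\subseteq\Gamma_1^+,\label{h1}\\
&f\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)\text{ is symmetric, concave and homogeneous of degree one},\label{h2}\\
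&f|_{\partial\Gamma}=0,\text{ while }f\text{ and all }\partial f/\partial\lambda_i\text{ are positive in }\Gamma.\label{h3}
\end{align}

For $n\geq3$, the Schouten tensor of the metric $u^{-2}|dx|^2$ is $u^{-1}A_u$. The choice $(f,\Gamma)=(\sigma_k^{1/k},\Gamma_k^+)$ and $\psi=u^{-1}$ therefore gives the $\sigma_k$-Yamabe equation of Viaclovsky \cite{Via}. For smooth solutions, local second derivative estimates are well known; see Guan \& Wang \cite{GW}, Li \& Li \cite{LL} and Chen \cite{Chen}. Their proofs differentiate the equation twice, and so do not apply as they stand to solutions in $W^{2,p}$.

For such solutions, Duncan \& Nguyen \cite{DN} proved $C^{1,1}_{\loc}$ regularity when $f=\sigma_k^{1/k}$, $k\geq2$ and $p>kn/2$. Duncan \cite[Theorem 1.3]{Dun} then treated operators whose linearisation $F^{ij}(A)=\frac{\partial}{\partial A_{ij}}f(\lambda(A))$ satisfies, for some $C_0>0$ and $\gamma\geq0$,
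\begin{equation}\label{struct}
\frac{(\tr F(A))^n}{\det F(A)}\leq C_0\bigg(\frac{\tr A}{f(\lambda(A))}\bigg)^{\gamma}\quad\text{whenever }\lambda(A)\in\Gamma.
\end{equation}
His theorem states that positive solutions in $W^{2,p}_{\loc}\cap C^{0,1}_{\loc}$ are in $C^{1,1}_{\loc}$, where $p=n$ if $\gamma<n$ and $p>\gamma$ otherwise. The accompanying estimate depends on $\|\ln u\|_{C^{0,1}}$ and $\|\nabla^2u\|_{L^p}$. We give a simpler proof, which yields the following stronger statement.

\begin{thm}\label{main}
Assume \eqref{h1}--\eqref{h3}, and let $\psi\in C^{1,1}_{\loc}(\Omega\times\R)$ be positive. If $u\in W^{2,n}_{\loc}(\Omega)\cap C^{0,1}_{\loc}(\Omega)$ is a positive solution to \eqref{eq}, then $u\in C^{1,1}_{\loc}(\Omega)$. For concentric balls $B_R\subset B_{3R}\Subset\Omega$ we have
\begin{equation*}
\|\nabla^2u\|_{L^\infty(B_R)}\leq C,
\end{equation*}
with $C$ determined by $n,R,\psi,f,\Gamma$ and an upper bound for $\|\ln u\|_{C^{0,1}(B_{3R})}$.
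\end{thm}

\begin{rmk}
Duncan's exponent always satisfies $p\geq n$, so Theorem \ref{main} contains his theorem, including the estimate. Condition \eqref{struct} is not assumed, and $C$ does not depend on any norm of $\nabla^2u$. In particular, the exponent $p=n$ suffices for all the operators $\sigma_k^{1/k}$ and $(\sigma_k/\sigma_l)^{1/(k-l)}$.
\end{rmk}

In this generality the exponent cannot be lowered, as the next example shows (compare the singular radial solutions in \cite{CHY}).

\begin{Ex}
On $B_{1/2}$, let $r=|x|$, $s=1+r+r^{n+1}$ and $u=s^2$. Then $u$ is Lipschitz and lies in $W^{2,p}$ for all $p<n$, but is not differentiable at $0$. For $r>0$, the eigenvalues of $A_u$ are $2ss''$ (once) and $2s'(s-rs')/r$ ($n-1$ times). They are positive, and
\begin{equation*}
\det A_u=2^nn(n+1)\sqrt u\,\big[(1+(n+1)r^n)(1-nr^{n+1})\big]^{n-1}.
\end{equation*}
Since $u\geq1$ and $r^n,r^{n+1}\in C^{1,1}$, the function $u$ solves \eqref{eq} with $(f,\Gamma)=(\sigma_n^{1/n},\Gamma_n^+)$ and a positive $\psi\in C^{1,1}_{\loc}(B_{1/2}\times\R)$.
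\end{Ex}

We end the introduction by comparing our proof with the earlier ones. The argument in \cite{DN}, like that of Urbas \cite{Urb} for Hessian equations, rests on integral estimates and Moser iteration. The argument in \cite{Dun} follows Bao, Chen, Guan \& Ji \cite{BCGJ}. Concavity gives a linear differential inequality for a second difference quotient of $u$. The Alexandrov--Bakelman--Pucci estimate and \eqref{struct} turn this into an integral inequality, which is closed using a gradient bound on the contact set, H\"older's inequality and a cutoff function tuned to $p-\gamma$.

For smooth solutions none of this is needed. Differentiating $|\nabla u|^2/2u$ twice produces a favourable term that is quadratic in $\nabla^2u$, and the maximum principle does the rest \cite{GW,Chen}. A discrete form of this term appears in the Bochner-type formula of \cite[Lemma 4.16]{DN}. However, it sees $\nabla u$ only at the three points $x$, $x\pm h\xi$, so it does not control $u(x+h\xi)-2u(x)+u(x-h\xi)$. In \cite{Dun} it is used to absorb errors and then discarded.

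Our observation is that \emph{averaging over the step length} removes this obstacle. The favourable term then sees $\nabla u$ along a whole segment, and it dominates the square of the averaged difference quotient by the Cauchy--Schwarz inequality. The classical maximum principle argument now goes through, and no integral estimate for $u$ is required. Averaged differences are not new in themselves: averages over balls were used for the complex Monge--Amp\`ere equation by Bedford \& Taylor \cite{BT} and B\l ocki \& Dinew \cite{BD}. A different way of letting the step length vary is the three-point maximum principle of Hung, Liu \& Trudinger \cite{HLT}, for $C^2$ solutions to the $\sigma_2$-Hessian and Monge--Amp\`ere equations.

Section \ref{s2} contains the whole proof of Theorem \ref{main}. Section \ref{s3} is a supplement, in which the same lemmas are used to recover the variant \cite[Theorem 1.3$'$]{Dun}.

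\section{Proof of Theorem \ref{main}}\label{s2}

\subsection{Notation and outline of the proof}

Take the balls to be centred at the origin, and fix a unit vector $\xi$ and $h\in(0,R)$. The constants $c,C>0$ may change from line to line. They depend only on the quantities listed in the theorem, and never on $h$ or $\xi$. Repeated indices are summed.

For a function $G=G(x,z)$ we write $G[u](x)=G(x,u(x))$. Thus $A_u=\nabla^2u-H[u]|\nabla u|^2I$ with $H(x,z)=1/(2z)$. We will only use that $H$ is positive and $C^{1,1}$ on the compact convex set $K=\overline B_{3R}\times u(\overline B_{3R})$.

For a function $g$ on $B_{3R}$ and $x\in B_{2R}$, put
\begin{equation*}
\delta_tg(x)=g(x+t\xi)-g(x),\qquad \D g=\frac1{2h^3}\int_{-h}^h\delta_tg\,dt,\qquad w=\D u.
\end{equation*}
The operator $\D$ commutes with weak derivatives, so $w\in W^{2,n}(B_{2R})$. By Taylor's formula,
\begin{equation}\label{moll}
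w(x)=\frac1{4h^3}\int_{-h}^h(h-|t|)^2\,\nabla_\xi\nabla_\xi u(x+t\xi)\,dt\quad\text{for a.e.~}x\in B_{2R}.
\end{equation}
The kernel has mass $\frac16$, so $w\to\frac16\nabla_\xi\nabla_\xi u$ in $L^n(B_{2R})$ as $h\to0$. Our goal is an upper bound for $w$ on $B_R$.

Recall from \cite{CNS} that $A\mapsto f(\lambda(A))$ is concave on the convex set $\{A:\lambda(A)\in\Gamma\}$, and that $F(A)$ is positive definite there. Hence, for $A,A'$ in this set,
\begin{equation}\label{conc}
F^{ij}(A)(A'-A)_{ij}\geq f(\lambda(A'))-f(\lambda(A)).
\end{equation}
Taking $A'=I$ and using Euler's identity $F^{ij}(A)A_{ij}=f(\lambda(A))$ gives $\tr F(A)\geq f(1,\dots,1)>0$. We write $F=F(A_u)$ and $a^{ij}=F^{ij}/\tr F$, so that $(a^{ij})$ is positive definite with trace one. The main step is the following inequality, in which the term $cw^2$ is the new feature.

\begin{lem}\label{key}
Almost everywhere in $B_{2R}$,
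\begin{equation}\label{ineq}
a^{ij}\nabla_i\nabla_jw\geq cw^2-C(|\nabla w|+|w|+1).
\end{equation}
\end{lem}

We would like to evaluate \eqref{ineq} at a maximum point of $w$ multiplied by a cutoff function. As \eqref{ineq} holds only almost everywhere, we use the maximum principle of Alexandrov, Bony \cite{Bony} and Lions \cite{Lions} in the following form (see also \cite[Section 9.1]{GT}). Its standard proof is recalled in Section \ref{s23}.

\begin{lem}\label{mp}
Let $B\subset\R^n$ be a ball of diameter $d$. Let $v\in W^{2,n}(B)\subset C^0(\overline B)$ vanish on $\partial B$, and suppose $M=\max v>0$. Then the set
\begin{equation*}
S=\{x\in B:\ v\geq M/2,\ \ |\nabla v|\leq M/(4d),\ \ \nabla^2v\leq0\}
\end{equation*}
has positive measure. In fact, $\int_S|\det\nabla^2v|\,dx\geq|B_1|(M/4d)^n$.
\end{lem}

For Theorem \ref{main} we need only that $S$ has positive measure.

\subsection{Proof of Lemma \ref{key}}

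By the theorems of Fubini and Rademacher, almost every $x\in B_{2R}$ has the following properties: at $x$, and at $x+t\xi$ for a.e.~$t\in(-h,h)$, the function $u$ is differentiable and \eqref{eq} holds; and $\nabla w(x)=\D\nabla u(x)$, $\nabla^2w(x)=\D\nabla^2u(x)$. We work at such a point.

Apply \eqref{conc} with $A=A_u(x)$ and $A'=A_u(x+t\xi)$, integrate in $t$, and divide by $2h^3\tr F$. This gives
\begin{equation}\label{lin}
a^{ij}\nabla_i\nabla_jw\geq\D\big(H[u]|\nabla u|^2\big)+\frac{\D(\psi[u])}{\tr F}.
\end{equation}
Set
\begin{equation*}
q_t=\nabla u(x+t\xi)-\nabla u(x),\qquad E=\frac1{2h^3}\int_{-h}^h|q_t|^2\,dt.
\end{equation*}
Since $\tr F\geq f(1,\dots,1)$, the lemma follows from \eqref{lin} and the next three estimates.

\medskip
\noindent\textit{Estimate 1: If $G\in C^{1,1}(K)$, then $|\D(G[u])|\leq C(|w|+1)$.}

Since $|\delta_tu|\leq Ch$ for $|t|\leq h$, Taylor expansion of $G$ at $(x,u(x))$ gives
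\begin{equation*}
\delta_t(G[u])=t\,\xi\cdot\nabla_xG+G_z\,\delta_tu+O(h^2).
\end{equation*}
The first term is odd in $t$, so $\D(G[u])=G_zw+O(1)$.

\medskip
\noindent\textit{Estimate 2: $\D(H[u]|\nabla u|^2)\geq cE-C(|\nabla w|+|w|+1)$.}

Write $H_t=H[u](x+t\xi)$, so that $H_t\geq2c$ and $|H_t-H_0|\leq Ch$. Expanding the square and using Young's inequality,
\begin{align*}
\delta_t\big(H[u]|\nabla u|^2\big)&=|\nabla u|^2\,\delta_t(H[u])+2H_t\nabla u\cdot q_t+H_t|q_t|^2\\
&\geq|\nabla u|^2\,\delta_t(H[u])+2H_0\nabla u\cdot q_t-Ch|q_t|+2c|q_t|^2\\
&\geq|\nabla u|^2\,\delta_t(H[u])+2H_0\nabla u\cdot q_t+c|q_t|^2-Ch^2.
\end{align*}
Integrating in $t$ yields
\begin{equation*}
\D\big(H[u]|\nabla u|^2\big)\geq|\nabla u|^2\,\D(H[u])+2H_0\nabla u\cdot\nabla w+cE-C,
\end{equation*}
and Estimate 1 applies to the first term on the right.

\medskip
\noindent\textit{Estimate 3: $w^2\leq4E$.}

The Lipschitz function $g(t)=\delta_tu(x)-t\,\xi\cdot\nabla u(x)$ satisfies $g(0)=0$ and $g'(t)=\xi\cdot q_t$ a.e. By the Cauchy--Schwarz inequality, $|g|\leq\int_{-h}^h|q_t|\,dt\leq2h^2\sqrt E$ on $[-h,h]$. Therefore
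\begin{equation*}
|w|=\bigg|\frac1{2h^3}\int_{-h}^hg(t)\,dt\bigg|\leq2\sqrt E.
\end{equation*}
This proves Lemma \ref{key}.\qed

\subsection{Proof of Theorem \ref{main}}\label{s23}

\begin{proof}[Proof of Lemma \ref{mp}]
Choose $v_k\in C^\infty(\overline B)$ converging to $v$ in $W^{2,n}(B)$, with first and second derivatives converging a.e. The convergence is also uniform, so we may assume $|v_k-v|\leq M/8$. Define $S_k$ like $S$, with $v_k$ in place of $v$ and the same $M$.

If $|\nu|\leq M/(4d)$, then $v_k\geq7M/8-|\nu|d>M/2$ at a maximum point of $v_k(x)-\nu\cdot x$ over $\overline B$. This point is therefore interior, lies in $S_k$ and has $\nabla v_k=\nu$. By the area formula, $\int_{S_k}|\det\nabla^2v_k|\,dx\geq|B_1|(M/4d)^n$. Now let $k\to\infty$ and apply Fatou's lemma, noting that $\det\nabla^2v_k\to\det\nabla^2v$ in $L^1(B)$ and $\limsup_k\mathbf 1_{S_k}\leq\mathbf 1_S$ a.e.
\end{proof}

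\begin{proof}[Proof of Theorem \ref{main}]
Let $\zeta=1-|x|^2/(4R^2)$ and $\eta=\zeta^2$. In $B_{2R}$ we have
\begin{equation}\label{cut}
0<\eta\leq1,\qquad|\nabla\eta|\leq C\eta/\zeta,\qquad|\nabla^2\eta|\leq C\eta/\zeta^2.
\end{equation}
Put $v=\eta w$ and $M=\max_{\overline B_{2R}}v$. We claim that $M\leq C$.

We may assume $M\geq2$. Let $S$ be the set given by Lemma \ref{mp} with $B=B_{2R}$. On $S$ we have $w\geq v\geq1$ and $|\nabla v|\leq Cv$, so the identity $\eta\nabla w=\nabla v-w\nabla\eta$ gives $|\nabla w|\leq Cw/\zeta$. By Lemma \ref{key} and \eqref{cut}, a.e.~on $S$,
\begin{equation}\label{onS}
\begin{split}
0\geq a^{ij}\nabla_i\nabla_jv&=\eta\,a^{ij}\nabla_i\nabla_jw+2a^{ij}\nabla_i\eta\nabla_jw+w\,a^{ij}\nabla_i\nabla_j\eta\\
&\geq v\,(cw-C\zeta^{-2}).
\end{split}
\end{equation}
As $S$ has positive measure, it contains a point where \eqref{onS} holds. At that point $M/2\leq v=\zeta^2w\leq C$, which proves the claim.

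Thus $w\leq C$ on $B_R$. Letting $h\to0$, and then letting $\xi$ run through a countable dense set of directions, we obtain $\nabla^2u\leq CI$ a.e.~in $B_R$. Finally $\Delta u\geq\tr A_u>0$, because $\Gamma\subseteq\Gamma_1^+$. The eigenvalues of $\nabla^2u$ are therefore also bounded below by $-(n-1)C$.
\end{proof}

\section{A more general equation}\label{s3}

Duncan also considers the equation
\begin{equation}\label{gen}
f(\lambda(A))=\psi_1[u]+\psi_2[u]|\nabla u|^2,\quad\lambda(A)\in\Gamma\quad\text{a.e.~in }\Omega,
\end{equation}
where $A=\nabla^2u-H[u]|\nabla u|^2I+J[u]$. The scalar functions $H,\psi_1,\psi_2$ and the symmetric matrix $J$ are of class $C^{1,1}_{\loc}(\Omega\times\R)$, with $\psi_1>0$. Each of $H$ and $\psi_2$ is either positive or identically zero.

When $H\equiv0$ the term $cw^2$ is lost. Some further hypothesis is then necessary, since Pogorelov's singular solutions to the Monge--Amp\`ere equation \cite{Pog} lie in $W^{2,n}$ for $n\geq4$. The next theorem contains \cite[Theorem 1.3$'$]{Dun}. In case (b), the last step is a condensed form of the argument in \cite{BCGJ,Dun}.

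\begin{thm}
Assume \eqref{h1}--\eqref{h3}, and let $u\in W^{2,p}_{\loc}(\Omega)\cap C^{0,1}_{\loc}(\Omega)$ solve \eqref{gen}, with $p\geq n$. Suppose that either
\begin{enumerate}
\item[(a)] $H>0$, or
\item[(b)] $H\equiv0$, condition \eqref{struct} holds, and $p>\gamma$.
\end{enumerate}
Then $u\in C^{1,1}_{\loc}(\Omega)$, and $\|\nabla^2u\|_{L^\infty(B_R)}\leq C$ whenever $B_{3R}\Subset\Omega$. Here $C$ is determined by $n,R,H,J,\psi_1,\psi_2,f,\Gamma$ and an upper bound for $\|u\|_{C^{0,1}(B_{3R})}$, and in case \textup{(b)} also by $p,C_0,\gamma$ and an upper bound for $\|\nabla^2u\|_{L^p(B_{3R})}$.
\end{thm}

\begin{proof}
With $F=F(A)$, the inequality \eqref{lin} becomes
\begin{equation*}
a^{ij}\nabla_i\nabla_jw\geq\D\big(H[u]|\nabla u|^2\big)-a^{ij}\D(J_{ij}[u])+\frac{\D\big(\psi_1[u]+\psi_2[u]|\nabla u|^2\big)}{\tr F}.
\end{equation*}
Estimate 1 applies to $J_{ij}$ and $\psi_1$, and Estimate 2 applies with $\psi_2$ in place of $H$ if $\psi_2>0$. Hence \eqref{ineq} holds, with $c>0$ in case (a) and $c=0$ in case (b). Moreover $\tr A>0$ gives $\Delta u\geq-C$. In case (a), the proof in Section \ref{s23} now applies without further change.

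In case (b), take $\eta=\zeta^\beta$ with $\beta=\max\{2,2n/(p-\gamma)\}$, and again suppose $M=\max(\eta w)\geq2$. The bounds \eqref{cut} still hold, and so does \eqref{onS} with $c=0$. Thus, a.e.~on $S$,
\begin{equation*}
0\leq-a^{ij}\nabla_i\nabla_jv\leq Cv\zeta^{-2}=Cv^{1-2/\beta}w^{2/\beta}\leq CM^{1-2/\beta}w^{2/\beta}.
\end{equation*}
Since $f(\lambda(A))\geq\psi_1[u]\geq1/C$, condition \eqref{struct} gives $1/\det(a^{ij})\leq C(1+|\nabla^2u|)^\gamma$. By Lemma \ref{mp} and the arithmetic-geometric mean inequality,
\begin{equation*}
M^n\leq C\int_S\frac{(-a^{ij}\nabla_i\nabla_jv)^n}{\det(a^{ij})}\,dx\leq CM^{n-2n/\beta}\int_{B_{2R}}|w|^{2n/\beta}(1+|\nabla^2u|)^\gamma\,dx.
\end{equation*}
The last integral is at most $C$ by H\"older's inequality, because $2n/\beta+\gamma\leq p$ and, by \eqref{moll}, $\|w\|_{L^p(B_{2R})}\leq\|\nabla^2u\|_{L^p(B_{3R})}$. Hence $M\leq C$, and we conclude as before.
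\end{proof}

\end{document}
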